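\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\C{{\mathbb{C}}}
\def\P{{\mathbb{P}}}
\def\O{{\mathcal{O}}}
\def\M{{\mathcal{M}}}
\def\W{{\mathcal{W}}}
\def\V{{\mathcal{V}}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{On the reducibility of the moduli of surfaces\\ with $p_g=0$ and $K^2=4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the moduli space of simply connected minimal surfaces of general type with $p_g=0$ and $K^2=4$ is reducible. So Reid's irreducibility conjecture for Godeaux surfaces does not extend to the whole range $K^2\leq 4$, where the expected number of moduli is positive. The proof separates a surface of Szab\'o from those of Park, Park and Shin by a parity restriction on Wahl singularities. We also prove reducibility for fundamental group $\Z/5$. In that case we construct by hand two generically unobstructed components, both made of smoothings of a single union of four planes.
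\end{abstract}

\tableofcontents

\section{Introduction}

A minimal complex surface of general type with $p_g=0$ has at least $10-2K^2$ moduli, a positive number exactly when $K^2\leq 4$. For $K^2=1$ the torsion group is cyclic of order at most $5$, and Reid conjectured that each of the five groups corresponds to one irreducible family of dimension $8$. He proved this for the orders $3,4,5$ \cite{Rei78}. For order $2$, the degenerations with one Wahl singularity were studied by Dias, Rito and Urz\'ua \cite{DRU20}, and the conjecture was then proved by Dias and Rito \cite{DR20}. Schreyer and Stenger \cite{SS20} found an $8$-dimensional family of simply connected surfaces.

For $K^2=2,3,4$, the first simply connected examples were obtained by Lee and Park \cite{LP07} and by Park, Park and Shin \cite{PPS3,PPS4}, as smoothings of rational surfaces with Wahl singularities. The method gives many constructions of homeomorphic surfaces, but no way of telling their moduli apart. In \cite{PPS4} it is asked whether the various constructions given there for $K^2=4$ yield a single deformation type. More generally, one may ask whether Reid's picture survives: for $K^2\leq 4$ and a fixed cyclic fundamental group, is the moduli space irreducible?

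Some restriction on the group is needed. The Burniat surfaces with $K^2=4$, whose fundamental group is non-abelian of order $32$, lie in two connected components \cite{BC}. The restriction on $K^2$ is also natural. Szab\'o \cite{Sza26} has recently constructed simply connected surfaces with $K^2=5$ and $6$, but there no moduli are expected.

In this paper we answer the general question in the negative. We prove that \emph{the moduli space of simply connected surfaces with $p_g=0$ and $K^2=4$ is reducible} (Theorem \ref{main}). The proof combines two facts. First, when $K^2=4$, the surfaces carrying an involution with isolated fixed points have the same expected number of moduli as all surfaces. Second, when these surfaces degenerate, their Wahl singularities of even index come in pairs (Theorem \ref{parity}). One of Szab\'o's surfaces has such an involution, whereas the main degeneration of \cite{PPS4} has one Wahl singularity, of index $252$.

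Szab\'o's surface was found by computer. So we also give an independent example which can be checked entirely by hand. For fundamental group $\Z/5$ we construct \emph{two generically unobstructed $2$-dimensional components whose closures contain the same stable surface} (Theorem \ref{five}). In \cite{DRU20}, the recurrence of one type of degeneration in different constructions was read as evidence for irreducibility. The example shows that for $K^2=4$ even a common degeneration is not enough.

We fall short of deciding whether the components lie in different \emph{connected} components, and whether their members, which are homeomorphic, are diffeomorphic. In particular we do not settle the question of \cite{PPS4} on deformation types.

Distinguishing components by their generic automorphisms is an idea found, for example, in \cite{FP97}. Planes glued along four lines appear in \cite{LR16,FPR15}. Our union of planes is modelled on hyperplane sections of Stanley--Reisner schemes, whose deformations are studied in \cite{AC10}. We smooth it by the theory of Friedman \cite{Fri83} and Kawamata--Namikawa \cite{KN94}, a route to surfaces with $p_g=0$ proposed by Soukhanov \cite{Sou19}. The toric local model and its multiplicative compatibility condition follow Gross and Siebert \cite{GS06}.

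Section \ref{s1} treats involutions and Wahl singularities, and ends with the simply connected case. Section \ref{s2} contains the construction for $\Z/5$.

\subsubsection*{Notation}

\begin{itemize}
\item $\M(G)$ is the moduli space of canonical models of minimal surfaces of general type with $p_g=0$, $K^2=4$ and $\pi_1\simeq G$. For these surfaces $\chi(T)=2K^2-10\chi(\O)=-2$.

\item An involution of a surface is \emph{isolated} if it has finitely many fixed points.

\item A Wahl singularity of index $n\geq2$ is a quotient singularity $\frac1{n^2}(1,na-1)$, where $0<a<n$ and $\gcd(a,n)=1$.

\item $\Delta$ is a small disc with coordinate $s$, shrunk whenever necessary.

\item A \emph{degeneration} is a $\Q$-Gorenstein family $\W\to\Delta$ of stable surfaces \cite{KSB88} such that $W_s$ has at most Du Val singularities for $s\neq0$. We write $W=W_0$. The moduli stack of stable surfaces is separated and Deligne--Mumford (see \cite{Hac12}), so the relative automorphism space is finite and unramified over $\Delta$. This has the following consequences.
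\begin{itemize}
\item[(A1)] Every automorphism of $W_s$, $s\neq 0$, extends to $\W$ over $\Delta$. If it is not the identity, then neither is its restriction to $W$.
\item[(A2)] An automorphism of $W$ which extends over $\C[s]/(s^N)$ for all $N$ extends to $\W$ over $\Delta$.
\end{itemize}
\end{itemize}

\section{Simply connected surfaces}\label{s1}

We first count the moduli of surfaces with an isolated involution. Then we restrict their degenerations, and compare with a known boundary point of $\M(1)$.

\subsection{Isolated involutions}

\begin{lemma}\label{count}
Let $S$ be a minimal surface of general type with $p_g=0$ and $K^2=4$, and let $\sigma$ be an isolated involution of $S$. Then $\sigma$ has four fixed points, and it extends, as an isolated involution, over a subspace of dimension at least $2$ of the Kuranishi space of $S$. If $H^2(T_S)=0$, then it extends to every small deformation of $S$.
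\end{lemma}

\begin{proof}
At each of the $k$ fixed points the differential of $\sigma$ is $-1$. The holomorphic Lefschetz formula for $\O_S$ gives $1=k/4$. For $T_S$ it gives
$$\sum_i(-1)^i\operatorname{tr}\big(\sigma\,|\,H^i(T_S)\big)=4\cdot\frac{-2}{4}=-2=\chi(T_S).$$
Denote the eigenspaces of $\sigma$ by $+$ and $-$. As $H^0(T_S)=0$, we obtain
$$h^1(T_S)^+-h^2(T_S)^+=2,\qquad h^1(T_S)^-=h^2(T_S)^-.$$
The Kuranishi map is equivariant. The involution extends over the zero locus of its restriction $H^1(T_S)^+\to H^2(T_S)^+$, which has dimension at least $2$. The fixed locus stays finite on nearby fibres. If $H^2(T_S)=0$, then $H^1(T_S)^-=0$, and this zero locus is the whole Kuranishi space.
\end{proof}

\subsection{Wahl singularities of even index}

\begin{theorem}\label{parity}
Let $\W\to\Delta$ be a degeneration with $W$ normal. Assume that $W_s$ has an isolated involution for all $s\neq0$. Then, for every even $n$, the number of Wahl singularities of index $n$ on $W$ is even.
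\end{theorem}

\begin{proof}
By (A1) and the finiteness of the automorphism group, there is an involution $\sigma$ of $\W$ over $\Delta$ which is isolated on $W_s$ for $s\neq0$, and non-trivial on $W$. It is enough to show that $\sigma$ fixes no Wahl point $P\in W$ of even index $n$.

Suppose that it does. The germ at $P$ is $\C^2_{u,v}/\Gamma$, where $\Gamma$ is generated by
$$\gamma=\diag(\zeta,\zeta^{na-1}),\qquad \zeta=e^{2\pi i/n^2}.$$
The lifts of $\sigma$ generate, together with $\Gamma$, a group $\Gamma'$ of order $2n^2$. We may assume that it acts linearly.

We may also assume that $\Gamma'$ is diagonal. If $n=2$, then $\Gamma$ consists of scalars, and so $\Gamma'$ is abelian. If $n>2$, then $(na-1)^2\not\equiv1\pmod{n^2}$. Hence the two eigenvalues of $\gamma$ are distinct, and no element normalizing $\Gamma$ exchanges the eigenspaces.

The index one cover at $P$ is the hypersurface $xy=z^n$, where $x=u^n$, $y=v^n$, $z=uv$. The index one cover of $\W$ is a $\Gamma'$-equivariant deformation of it. This deformation is not trivial, because $W_s$ is Gorenstein for $s\neq0$. Therefore the hypersurface has a non-zero $\Gamma'$-invariant first order deformation (see \cite{Rim80}). The only $\Gamma$-invariant ones are $xy=z^n+t$, and $\Gamma'$ acts on the parameter $t$ through $\det^n$. Thus $\det^n=1$ on $\Gamma'$.

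Since $\det\gamma$ has order $n$, the group $\Gamma'\cap \mathrm{SL}_2$ has order $2n$. So it consists of all $\diag(\alpha,\alpha^{-1})$ with $\alpha^{2n}=1$. Now $\gamma^{n/2}$ has determinant $(-1)^a=-1$, and its first entry is a $2n$-th root of unity. It follows that $\diag(1,-1)\in\Gamma'$. This reflection is not in $\Gamma$, so it is a lift of $\sigma$. Hence $\sigma$ fixes a curve on $W$ pointwise.

At a general point of this curve the map $\W\to\Delta$ is smooth. After linearizing $\sigma$ there, we see that it fixes a curve on every nearby fibre. This is a contradiction.
\end{proof}

\subsection{Two components}

We use the following two existence results.

\vspace{0.2cm}
\noindent\textbf{(E1)} (Park--Park--Shin \cite{PPS4}, main construction.) There is a normal projective surface $X$ with $K_X$ nef, $K_X^2=4$ and $H^2(T_X)=0$, whose only singularity is a Wahl singularity of index $252$. It has a $\Q$-Gorenstein smoothing whose general fibre $X_s$ is a simply connected minimal surface of general type with $p_g=0$ and $K^2=4$.

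\vspace{0.2cm}
\noindent\textbf{(E2)} (Szab\'o \cite[\S6.5]{Sza26}, computer-assisted.) There is a numerical Godeaux surface whose canonical model has singularities $A_7+A_1$, and has smooth locus with fundamental group $\Z/4$. The minimal resolution $S$ of the corresponding fourfold cover is a simply connected minimal surface of general type with $p_g=0$ and $K^2=4$.

\begin{theorem}\label{main}
The moduli space $\M(1)$ of simply connected minimal surfaces of general type with $p_g=0$ and $K^2=4$ is reducible. More precisely, the surfaces $X_s$ of {\rm(E1)} lie on a $2$-dimensional irreducible component $\mathcal N$, and the surface $S$ of {\rm(E2)} lies on an irreducible component different from $\mathcal N$.
\end{theorem}

\begin{proof}
Let $\mathcal I\subset\M(1)$ be the constructible set of canonical models which have an isolated involution.

\vspace{0.2cm}
\noindent{\bf Step 1. The set $\mathcal I$ has dimension at least $2$ at $[S]$.}

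The deck group of the fourfold cover in (E2) acts freely outside a finite set, and the quotient is Gorenstein. Hence it preserves a nowhere vanishing $2$-form near each point with non-trivial stabilizer. The same holds on the crepant resolution $S$, near the preimages of these points. An involution preserving such a form has differential $-1$ at each fixed point. So the element of order $2$ is an isolated involution of $S$. We now apply Lemma \ref{count}, recalling that the map from the Kuranishi space to $\M(1)$ has finite fibres.

\vspace{0.2cm}
\noindent{\bf Step 2. The component $\mathcal N$.}

Let $\mathcal X\to\Delta$ be the smoothing in (E1), and let $\mathcal F$ be the reflexive hull of $\Omega^1_{\mathcal X/\Delta}\otimes\omega_{\mathcal X/\Delta}$. The sheaf $\mathcal F|_X$ is torsion-free, so it embeds in $\mathcal Hom(T_X,\omega_X)$. The latter has no sections, by duality and $H^2(T_X)=0$. Semicontinuity gives $H^0(\Omega^1_{X_s}\otimes\omega_{X_s})=0$, that is, $H^2(T_{X_s})=0$. Hence the $X_s$ lie on a unique irreducible component $\mathcal N$, and $\dim\mathcal N=2$.

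\vspace{0.2cm}
\noindent{\bf Step 3. A boundary point of $\mathcal N$.}

By Kawamata--Viehweg vanishing, the central fibre of the relative canonical model of $\mathcal X$ is the canonical model $W$ of $X$. So $[W]$ lies in the closure of $\mathcal N$ in the moduli space of stable surfaces.

The morphism $X\to W$ is crepant. Thus $W$ has quotient singularities, and exactly one of them is not Du Val. By \cite[Proposition 3.10]{KSB88}, that one has the form $\frac1{dn^2}(1,dna-1)$. Such a singularity has minimal log discrepancy $1/n$, attained by exactly $d$ divisors. Comparing with $X$, we get $n=252$ and $d=1$. So $W$ has exactly one Wahl singularity, and its index is even.

\vspace{0.2cm}
\noindent{\bf Step 4. Conclusion.}

Suppose that $\mathcal I\cap\mathcal N$ has dimension $2$. Then it contains a dense open subset of $\mathcal N$. Choosing a curve through $[W]$ which meets this subset, we obtain a degeneration with central fibre $W$ and all other fibres in $\mathcal I$. This contradicts Theorem \ref{parity}. Therefore $\dim(\mathcal I\cap\mathcal N)\leq1$, and by Step 1 another component passes through $[S]$.
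\end{proof}

\begin{remark}
By Freedman's theorem, the minimal surfaces parametrized by $\M(1)$ are all homeomorphic to $\P^2$ blown up at five points.
\end{remark}

\begin{remark}
For arbitrary $K^2$, the computation in Lemma \ref{count} gives $6-K^2$ expected moduli for surfaces with an isolated involution. For $K^2\leq 3$ this is less than $10-2K^2$, so the argument says nothing in those cases.
\end{remark}

\section{Surfaces with fundamental group $\Z/5$}\label{s2}

In this section we prove the following theorem. Neither (E1) nor (E2) is used.

\begin{theorem}\label{five}
The space $\M(\Z/5)$ has two distinct irreducible components $\M^+$ and $\M^-$ of dimension $2$, with the following properties.
\begin{enumerate}
\item[$(1)$] The general member of each has $H^2(T)=0$.
\item[$(2)$] The general member of $\M^+$ has an involution with four fixed points. The general member of $\M^-$ has trivial automorphism group.
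\item[$(3)$] The closures of $\M^+$ and $\M^-$ contain a common Gorenstein stable surface $W$, whose normalization consists of four planes.
\end{enumerate}
The minimal surfaces parametrized by $\M^+\cup\M^-$ are all homeomorphic.
\end{theorem}

We define $W$ in Section \ref{planes}. In Section \ref{models} we prescribe how its double curves are to be smoothed to first order. The prescription involves a sign, which will distinguish the two components. In Section \ref{obstr} we show that there are no obstructions, and in Section \ref{end} we study the smooth fibres.

\subsection{Four planes}\label{planes}

For $k\in\Z/4$, let $P_k$ be a copy of the plane $\{x_0+x_1+x_2+x_3=0\}\subset\P^3$, with its four lines $\{x_j=0\}$. We glue the sixteen lines in pairs:
$$\begin{array}{lrcl}
a_k: & (0:x_1:x_2:x_3)\in P_k &\sim& (x_1:x_2:x_3:0)\in P_{k+1},\\[2pt]
b_k: & (x_0:x_1:0:x_3)\in P_k &\sim& (x_3:0:x_0:x_1)\in P_{k-2}.
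\end{array}$$
The identifications preserve the intersection points of the lines. So they define a stable surface $W$, by \cite[Theorem 5.13]{Kol13}. Its double curves are denoted by $a_k$, $b_k$, and on both we use the coordinates of $P_k$.

Let $[ij]_k\in P_k$ be the point with $x_i=1$, $x_j=-1$, and the other coordinates zero. Near $[ij]_k$ we always dehomogenize by $x_i=1$. The $24$ intersection points fall into five classes. Four classes are ordinary triple points
$$p_k:\quad [23]_{k-2}\ \overset{a_{k-2}}{\sim}\ [12]_{k-1}\ \overset{a_{k-1}}{\sim}\ [01]_k\ \overset{b_k}{\sim}\ [23]_{k-2}.$$
The fifth is a point $o$, given by the cycle of length $12$
\begin{equation}\label{cycle}
\cdots\ [13]_k\ \overset{a_k}{\sim}\ [02]_{k+1}\ \overset{b_{k+3}}{\sim}\ [30]_{k+3}\ \overset{b_{k+1}}{\sim}\ [13]_{k+1}\ \cdots
\end{equation}
All these identifications respect the dehomogenizations.

Near $o$, the surface $W$ is the union of the coordinate planes $\langle z_i,z_{i+1}\rangle\subset\C^{12}$, $i\in\Z/12$. Here the $z_i$ are the affine coordinates vanishing at the points of \eqref{cycle}. We number them so that the axes $3k$, $3k+1$, $3k+2$ are the branches of $a_k$, $b_{k+3}$, $b_{k+1}$ displayed in \eqref{cycle}.

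In particular $W$ is Gorenstein, and $\omega_W$ pulls back to $\O(1)$ on each plane. Counting planes, double curves and special points, we get
$$K_W^2=4,\qquad \chi(\O_W)=4-8+5=1.$$

\subsection{Local smoothings}\label{models}

Fix a sign $\varepsilon=\pm1$, and non-zero complex numbers $t_k$, $k\in\Z/4$, with
$$t_{k+2}=\varepsilon\, t_k,\qquad t_0\neq\pm t_1.$$
Put $h_k=t_{k+1}+t_{k+2}$, which is non-zero. On the double curves consider the rational sections $f$ of $\O(2)$ given by
\begin{equation}\label{f}
f|_{a_k}=\frac{x_2^3\,(t_{k+2}x_3-t_{k+1}x_1)}{x_1x_3},\qquad
f|_{b_k}=-t_k\,\frac{x_0^2x_1}{x_3}.
\end{equation}
Apart from $o$ and the $p_k$, the only zeros or poles of $f$ are the simple zeros
$$q_k=(0:t_{k+2}:-h_k:t_{k+1})\in a_k.$$

Let $x$, $x'$ be the coordinates which define a double curve in its two planes. We say that a local deformation of $W$ over $\Delta$ \emph{induces $f$} if, at general points of the double curves, its class in $\mathcal T^1_W=\mathcal Ext^1(\Omega_W,\O_W)$ is that of the equation $xx'=sf$. We now give such a deformation near each special point.

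\vspace{0.2cm}
\textbf{The points $q_k$.} The equation $xx'=sf$ defines a threefold node. We take the small resolution which blows up $P_k$ at $q_k$ and leaves $P_{k+1}$ unchanged. Its central fibre is reduced, with normal crossings.

\vspace{0.2cm}
\textbf{The points $p_k$.} Let $u,v,w$ be the affine coordinates on $a_{k-1},a_{k-2},b_k$ which vanish at $p_k$. In the notation of \eqref{f} they are $x_3$, $x_1$, $x_3$ respectively. The leading terms of $f$ on these curves are $t_k/u$, $t_k/v$, $t_k/w$. Since the three coefficients agree, there is a unit $g$ such that $uvw=sg$ induces $f$.

\vspace{0.2cm}
\textbf{The point $o$.} On the $i$-th axis we have $f=c_iz_i^{d_i}u_i(z_i)$ with $u_i(0)=1$. The values of $c_i$ and $d_i$ are read off from \eqref{cycle} and \eqref{f}. We list them together with certain vectors $m_i\in M=\Z^2$ and integers $\varphi(m_i)$, where $J(x,y)=(-y,x)$:
$$\begin{array}{c|c|c|c|c|c}
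i & \text{curve} & c_i & d_i & m_i & \varphi(m_i)\\ \hline
3k & a_k & h_k & 3 & J^k(1,0) & 3\\
3k+1 & b_{k+3} & -t_{k+3} & 1 & J^k(2,1) & 6\\
3k+2 & b_{k+1} & t_{k+1} & 2 & J^k(1,1) & 4
\end{array}$$
The $m_i$ are the rays of a complete fan with $\det(m_i,m_{i+1})=1$, and
$$m_{i-1}+m_{i+1}=d_im_i,\qquad \varphi(m_{i-1})+\varphi(m_{i+1})=d_i\varphi(m_i)+1.$$
The two vectors attached to the curve $b_j$ add up to
\begin{equation}\label{sum}
J^{j+1}(2,1)+J^{j-1}(1,1)=J^{j+1}(1,0).
\end{equation}

Extend $\varphi$ linearly on each cone. It is strictly convex. Let $U$ be the affine toric threefold of the monoid $\{(m,l)\in M\oplus\Z \mid l\geq\varphi(m)\}$. Let $s$ and $\xi_i$ be the monomials of $(0,1)$ and $(m_i,\varphi(m_i))$. Then $U_0=\{s=0\}$ is the union of the planes $\langle\xi_i,\xi_{i+1}\rangle$, and
$$\xi_{i-1}\xi_{i+1}=s\,\xi_i^{d_i}.$$

\begin{lemma}\label{toric}
There is an isomorphism of germs $(U_0,0)\simeq(W,o)$ under which $U$ induces $f$.
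\end{lemma}

\begin{proof}
Replace each $z_{i+1}$ by $z_{i+1}/u_i(z_i)$. This divides the expression of $f$ on the $i$-th axis by $u_i$, and does not affect the other axes. So we may assume $u_i=1$.

It remains to find $\lambda_i\in\C^*$ with $\lambda_{i-1}\lambda_{i+1}\lambda_i^{-d_i}=c_i$, and to put $z_i=\lambda_i\xi_i$. The group $M$ is presented by the generators $m_i$ and the relations $m_{i-1}+m_{i+1}=d_im_i$, because these relations express every $m_i$ in the basis $m_0,m_1$. Tensoring this presentation with $\C^*$, we see that the $\lambda_i$ exist if and only if $\prod_i c_i^{m_i}=1$ in $M\otimes\C^*$.

In this product the signs in the table cancel, since $\sum_kJ^k=0$. By \eqref{sum} we get
$$\prod_i c_i^{m_i}=\prod_k\,(h_kt_{k-1})^{J^k(1,0)}.$$
This equals $1$, because $J^2=-1$ and $h_{k+2}t_{k+1}=\varepsilon^2h_kt_{k-1}$.
\end{proof}

The threefold $U$ corresponds to the cone over the lattice polygon $\Pi$, placed at height one, with vertices $J^k(3,0)$, $J^k(2,2)$, $J^k(1,3)$. The sides of $\Pi$ contain no further lattice points. Join the origin to the twelve vertices, and refine this to a unimodular triangulation invariant under $-1$. We obtain a crepant resolution $\widetilde U\to U$, whose central fibre is reduced with simple normal crossings. The vertices of $\Pi$ give toric blow-ups of the twelve branches of $W$. The interior lattice points give compact toric surfaces, whose union $E$ is the fibre over $o$. It is connected.

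\vspace{0.2cm}
We now modify $W$ at $o$ and at the $q_k$ according to these resolutions. The result is a compact analytic surface $V$ with simple normal crossings, and a morphism $\pi\colon V\to W$. Let $Z_k\subset V$ be the strict transform of $P_k$.

The local threefolds have rational Gorenstein singularities, and their resolutions are crepant. Restricting to $s=0$, we get
\begin{equation}\label{push}
R\pi_*\O_V=\O_W,\qquad \omega_V=\pi^*\omega_W.
\end{equation}
Each resolved local model has smooth total space, so it defines a local generator of $\mathcal T^1_V$. As all the models induce $f$, these generators glue to a global one, which we again call $f$. Hence $V$ is $d$-semistable, and $f$ determines a logarithmic structure on it \cite{KN94,Kat96}.

\subsection{Vanishing of the obstructions}\label{obstr}

Let $\Theta$ be the logarithmic tangent sheaf of $V$. It is locally free of rank $2$, and it is locally the restriction of the relative logarithmic tangent sheaf of the models above. On a component $Z$ with double locus $D$, it restricts to $T_Z(-\log D)$. Near $E$, its dual is the trivial bundle with fibre $M\otimes\C$, and $\omega_V$ is trivial.

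\begin{proposition}\label{vanishing}
We have $H^0(V,\Theta)=H^2(V,\Theta)=0$.
\end{proposition}

\begin{proof}
A vector field on $\P^2$ tangent to four general lines is zero. So a section of $\Theta$ vanishes on the $Z_k$. It is constant on $E$, and hence it vanishes there too.

For $H^2$ we use Serre duality. Let $\eta\in H^0(\Theta^\vee\otimes\omega_V)$. On a component $Z$ it is a section of $\Omega^1_Z(\log D)\otimes\Omega^2_Z(\log D)$. Let $C$ be one of the curves $a_k$, $b_k$, regarded on $V$. Taking the residue along $C$ in both factors gives a $1$-form $\rho_C$ on $C\simeq\P^1$, with at most simple poles at the three triple points. Both residues change sign if we use the other component through $C$, so $\rho_C$ is well defined. These forms satisfy three conditions.

\begin{itemize}
\item[(i)] \emph{The three residues at $p_k$ add up to zero.} Indeed, write the value of $\eta$ at $p_k$ as
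$$(\alpha\, d\log u+\beta\, d\log v+\gamma\, d\log w)\otimes(d\log u\wedge d\log v),$$
where $d\log u+d\log v+d\log w=0$. Up to a common sign, the residues are $\beta-\gamma$, $\gamma-\alpha$, $\alpha-\beta$.

\item[(ii)] \emph{There is a linear map $\psi\colon M\to\C$ such that the residue on the $i$-th axis over $o$ is $\psi(m_i)$.} Indeed, $\eta|_E$ is a constant $\mu\in M\otimes\C$. Up to a common sign, the residues are $\det(m_i,\mu)$.

\item[(iii)] \emph{The form $\rho_{a_k}$ vanishes at $q_k$.} Otherwise $\eta|_{Z_k}$ would have a pole along the exceptional curve over $q_k$, which is not a double curve.
\end{itemize}

Put $r_k=\psi(J^k(1,0))$, so that $r_{k+2}=-r_k$. By (ii), \eqref{sum} and the residue theorem, $\rho_{b_j}$ has residue $-r_{j+1}$ at $p_j$. By (ii), (iii) and the residue theorem,
$$\rho_{a_k}=r_k\Big(\frac{dx_2}{x_2}-\frac{t_{k+2}}{h_k}\frac{dx_1}{x_1}-\frac{t_{k+1}}{h_k}\frac{dx_3}{x_3}\Big).$$
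On $a_k$, the point $x_3=0$ is $p_{k+1}$ and the point $x_1=0$ is $p_{k+2}$. So condition (i) at $p_j$ reads
$$r_{j+1}+\frac{t_j\,r_{j-1}}{t_j+t_{j+1}}+\frac{t_j\,r_{j-2}}{t_{j-1}+t_j}=0.$$
Since $r_{j-1}=-r_{j+1}$ and $r_{j-2}=-r_j$, this says that
$$y_j=\frac{t_j\,r_j}{t_{j-1}+t_j}$$
satisfies $y_{j+1}=y_j$. On the other hand $y_{j+2}=-y_j$, for either value of $\varepsilon$. Hence all $r_j$ vanish.

Therefore $\psi=0$, so $\eta|_E=0$ and all $\rho_C$ are zero. Then $\eta|_{Z_k}$ comes from a section of $\Omega^1_{\P^2}(1)$, and this sheaf has no non-zero sections. Thus $\eta=0$.
\end{proof}

\subsection{Proof of Theorem \ref{five}}\label{end}

We use the following facts from \cite[\S2]{KN94} (see also \cite{Kat96}) about a compact normal crossing variety with a logarithmic structure. The obstruction to lifting a logarithmic deformation by one order in $s$ lies in $H^2(\Theta)$. The liftings form a torsor under $H^1(\Theta)$, and their infinitesimal automorphisms are $H^0(\Theta)$. If $H^2(\Theta)=0$, then the variety is the central fibre of a proper flat family with smooth total space.

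\vspace{0.2cm}
\noindent{\bf Step 1. The smoothings.}

By Proposition \ref{vanishing} we have such a family $\V\to\Delta$ with central fibre $V$. It defines a generator of $\mathcal T^1_V$. The singular locus of $V$ is compact and connected, so this generator is a constant multiple of $f$. We rescale $s$ to make it equal to $f$.

Let $S^\varepsilon$ be a fibre over a small $s\neq0$. By semicontinuity, $H^2(T_{S^\varepsilon})=0$. By \eqref{push}, the high powers of $\omega_V$ are globally generated and have no higher cohomology, and their sections are those of the powers of $\omega_W$. These sections therefore lift to $\V$. It follows that $S^\varepsilon$ is a minimal surface of general type with $K^2=4$ and $\chi(\O)=1$, and that the relative canonical model of $\V$ is a degeneration $\W\to\Delta$ with central fibre $W$. The morphism $\V\to\W$ is an isomorphism near the points where $\pi$ is one. Hence $\W$ induces $f$.

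\vspace{0.2cm}
\noindent{\bf Step 2. The fundamental group.}

Consider the Clemens map $S^\varepsilon\to V$ \cite{Cle77}. Its fibres over smooth, double and triple points are points, circles and $2$-tori respectively. By van Kampen's theorem, $\pi_1(S^\varepsilon)\to\pi_1(V)$ is onto, and its kernel is normally generated by the vanishing circles of the double curves.

For a component $Z$, let $Z^\circ$ be the complement of its double curves, viewed inside $S^\varepsilon$. The vanishing circle of a double curve on $Z$ is freely homotopic to its meridian in $Z^\circ$. So it suffices to show that every component $Z$ is \emph{trivial}, in the sense that $\pi_1(Z^\circ)\to\pi_1(S^\varepsilon)$ is trivial.

The meridian of $a_k$ bounds a disc in the exceptional curve over $q_k$. The circles of $a_{k-1}$ and $a_{k-2}$ generate the fundamental group of the torus over $p_k$, so the circle of $b_k$ is also null-homotopic. As $\pi_1(Z_k^\circ)$ is generated by the meridians of the four lines, $Z_k$ is trivial.

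For a compact toric component $Z$, the group $\pi_1(Z^\circ)=\Z^2$ is generated by the two meridians at any one triple point. So $Z$ is trivial as soon as the two other components through that point are trivial. Start with a triangle on a side of $\Pi$, and pass from each triangle to the adjacent ones. We find that all components are trivial. Hence $\pi_1(S^\varepsilon)=\pi_1(V)$.

The components of $V$ are simply connected, so $\pi_1(V)$ is the fundamental group of the dual complex. This complex is obtained from the graph with edges $a_k\colon k\to k+1$ and $b_k\colon k\to k-2$ by attaching four triangles and the polygon $\Pi$. The triangles give the relations $a_{k-2}a_{k-1}b_k=1$. They eliminate the $b_k$, and leave the infinite cyclic group generated by $\ell=a_0a_1a_2a_3$. By \eqref{cycle}, the boundary of $\Pi$ is
$$\prod_{k=0}^3 a_k\,b_{k+3}^{-1}\,b_{k+1}^{-1}=\ell^{\,5},$$
since each factor is homotopic to a path of five consecutive $a$-edges. Thus $\pi_1(S^\varepsilon)=\Z/5$, and so $q=p_g=0$.

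As $H^2(T_{S^\varepsilon})=0$, the surface $S^\varepsilon$ lies on a unique irreducible component $\M^\varepsilon$ of $\M(\Z/5)$, of dimension $2$. Properties (1) and (3) hold by construction.

\vspace{0.2cm}
\noindent{\bf Step 3. The case $\varepsilon=-1$.}

Suppose that $S^-$ has a non-trivial automorphism. By (A1), there is a non-trivial automorphism $g$ of $W$ which preserves $f$.

At each intersection point of two lines in $P_k$, consider the orders of $f$ along these two lines. The point $[13]_k$ is the only one with orders $3$ and $2$, taken on $x_0=0$ and $x_2=0$ respectively. The point $[02]_k$ is the only one with orders $3$ and $1$, taken on $x_3=0$ and $x_1=0$ respectively. So $g$ respects the numbering of the lines, and it maps each plane to a plane by the identity in coordinates.

Compatibility with the gluings $a_k$ shows that $g$ is a shift $P_k\to P_{k+j}$. By \eqref{f}, we have $t_{k+j}=t_k$ for all $k$. Since $t_{k+2}=-t_k$, this forces $j=0$, a contradiction. Hence $S^-$, and with it the general member of $\M^-$, has trivial automorphism group.

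\vspace{0.2cm}
\noindent{\bf Step 4. The case $\varepsilon=1$.}

Now the shift $\sigma\colon P_k\to P_{k+2}$ preserves $f$. In the coordinates of Lemma \ref{toric} it has the form $\xi_i\mapsto\kappa_i\xi_{i+6}$, with constants satisfying $\kappa_{i-1}\kappa_{i+1}=\kappa_i^{d_i}$. So it is induced by the toric automorphism $-1$ of $U$, composed with a torus element fixing $s$. It therefore lifts to $\widetilde U$, and $\sigma$ acts on $V$ preserving the logarithmic structure.

We compute the action on $H^1(\Theta)$, using the resolution of $\Theta$ by its restrictions to components, double curves and triple points. The involution permutes all of these freely, except for the toric component at the centre of $\Pi$. On that component $\Theta$ is trivial, and $\sigma$ acts by $-1$ on its sections. So the alternating sum of the traces of $\sigma$ on the $H^i(\Theta)$ is $-2$. Also $\chi(\Theta)=\chi(T_{S^+})=-2$. By Proposition \ref{vanishing}, the space $H^1(\Theta)$ has dimension $2$ and $\sigma$ acts trivially on it.

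It follows that $\sigma$ extends to $\V$ modulo every power of $s$. Indeed, suppose that it extends modulo $s^N$. The extension is unique because $H^0(\Theta)=0$, and so it is an involution. It acts on the torsor of liftings to the next order by an affine map with trivial linear part, that is, by a translation. A translation of finite order is the identity. Hence $\sigma$ extends modulo $s^{N+1}$.

Passing to canonical rings and using (A2), we get an action of $\sigma$ on $\W$ over $\Delta$, and hence on $S^+$. The only fixed point of $\sigma$ on $W$ is $o$. Near $o$, the generator $d\log\xi_i\wedge d\log\xi_{i+1}$ of $\omega_W$ is invariant. By averaging, it extends to an invariant local generator of $\omega_{\W/\Delta}$. Thus, on $S^+$, the involution preserves a nowhere vanishing $2$-form near its fixed locus, and so it is isolated.

By Lemma \ref{count}, it has four fixed points and extends to all small deformations of $S^+$. This completes the proof of (2), and shows that $\M^+\neq\M^-$.

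\vspace{0.2cm}
\noindent{\bf Step 5. The homeomorphism type.}

All these surfaces have $b^+=1$ and $b^-=5$, so their intersection form is $\langle1\rangle\oplus5\langle-1\rangle$. A closed oriented smooth $4$-manifold with a given cyclic fundamental group of odd order is determined up to homeomorphism by its intersection form \cite{HK88}. This proves the last statement. \qed

\end{document}
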